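\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Boundary values that force a single point defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the number of singularities of an energy minimizing unit vector field is determined by its boundary values. In a simply connected planar domain we consider circle-valued minimizers of even convex energies with $p$-growth, $1<p<2$, and measurable coefficients. If the boundary map is monotone of degree $\pm1$, every minimizer has exactly one singular point. For the $p$-energy this was known when $p$ is close to $2$. If the boundary map takes values in a half-circle there is no singular point, and every other boundary map produces arbitrarily many in a suitable smooth medium. The three-dimensional analogue is false, already for harmonic maps from the unit ball into $\Sp^2$: there are boundary diffeomorphisms for which all minimizers have arbitrarily many singularities of each sign.
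\end{abstract}

\section{Introduction}

Ordered materials such as ferromagnets and liquid crystals are often described by a unit vector field which minimizes an elastic energy. When the values imposed at the boundary have nonzero topological degree, the field cannot be continuous, and point defects appear. The degree fixes their total charge. It does not fix their number, because a minimizer is free to create pairs of opposite charges.

In this paper we study the boundary values for which no such pair is created. The question is as old as the regularity theory. A minimizing harmonic map from a three-dimensional domain into $\Sp^2$, with smooth boundary values, has finitely many singularities \cite{su82,su83}, all of degree $\pm1$ \cite{bcl86}. There can be arbitrarily many when the boundary map has degree zero \cite{hl86,ms17}, and even when it takes values in a curve \cite{al88}. Exact counts are rare. They are available for the radial map \cite{bcl86} and its perturbations \cite{hl89}, and for some problems posed in the class of axially symmetric maps \cite{hkl90,abl16}.

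The planar counterpart concerns maps into $\Sp^1$ which minimize $\int\abs{\nabla u}^p$, with $1<p<2$ so that vortices have finite energy (see \cite{bm21} for the general theory). The singular set is again finite \cite{hl87}. Hardt and Lin \cite{hl95} proved that data of degree $d$ produce exactly $\abs d$ singularities once $p$ is close enough to $2$, depending on the data. The limit $p\to2$ has since been analysed for other targets and for non-minimizing maps \cite{vsvv23,bvs25}. For a fixed exponent, to our knowledge, it was not known whether a boundary homeomorphism produces a single vortex. There are two reasons to expect it. One is the Rad\'o--Kneser--Choquet theorem \cite{duren04,an01}, by which the harmonic extension of a homeomorphism of the circle is injective. The other is the theorem of Bauman, Carlson and Phillips \cite{bcp93} that Ginzburg--Landau minimizers have a unique zero for a class of data of degree one.

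We treat the planar problem for a class of energies which allows inhomogeneous and anisotropic media. Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected domain, let $1<p<2$, and let $g\colon\partial\Omega\to\Sp^1$ be Lipschitz. For $u\in W^{1,p}(\Omega;\Sp^1)$ the current
\begin{equation*}
ju:=u_1\nabla u_2-u_2\nabla u_1
\end{equation*}
satisfies $\abs{ju}=\abs{\nabla u}$, and equals $\nabla\varphi$ wherever $u=e^{i\varphi}$. We minimize
\begin{equation}\label{E}
\mathcal E(u)=\int_\Omega F(x,ju)\,dx
\end{equation}
among maps with trace $g$. The integrand is measurable in $x$, convex and $C^1$ in its second variable, and satisfies, for some $\Lambda\geq1$,
\begin{equation}\label{F}
F(x,-\xi)=F(x,\xi),\qquad \Lambda^{-1}\abs\xi^p\leq F(x,\xi)\leq\Lambda\abs\xi^p .
\end{equation}
The singular set $\sing u\subset\overline\Omega$ consists of the points near which $u$ has no continuous representative. In this generality there is no monotonicity formula. Without one, the usual methods bound the dimension of the singular set \cite{hkl88} but do not show that it is finite, or even countable.

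\paragraph*{Monotone boundary values.}
We call $g$ \emph{monotone} if its phase is a monotone function of arclength along $\partial\Omega$. Strict monotonicity is not required. In Section~\ref{sec:one} we prove:

\begin{thm}\label{thm:one}
If $g$ is monotone of degree $\pm1$, then every minimizer of \eqref{E} has \textbf{exactly one singular point} in $\overline\Omega$.
\end{thm}

The theorem covers, for instance, the unit normal and the unit tangent of a convex domain. For $F=\abs\xi^p$ and smooth $g$ the singular point is interior, by boundary regularity \cite{hl87}. For these data the count of \cite{hl95} thus holds in the whole range $1<p<2$.

The proof starts by showing that the sets $\{u\cdot e>0\}$ are connected. Reflecting the values of $u$ on a detached component gives a second minimizer, which cannot exist. This step follows Alama, Bronsard and Lamy \cite[\S4]{abl16}, who use it for one direction $e$ to count the defects of an axially symmetric harmonic map; the nodal sets of $u\cdot e$ are also central to \cite{bcp93}. In \cite{abl16} the contradiction comes from analyticity, and the count uses the fact that singularities are isolated. We have neither property. We replace the first by subtracting the equations of the two minimizers, and the second by a topological theorem which uses all directions $e$ at once.

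\paragraph*{General boundary values.}
The hypothesis of Theorem~\ref{thm:one} is the right one. Apart from the case without defects, it is the only situation in which $g$ bounds the number of singularities independently of the medium. In Section~\ref{sec:many} we prove:

\begin{thm}\label{thm:many}
Assume that $g$ is not a monotone map of degree $\pm1$.
\begin{enumerate}
\item[(i)] If $g$ takes values in a closed half-circle, then every minimizer of \eqref{E} is continuous in $\overline\Omega$.
\item[(ii)] Otherwise, for every $N$ there is a positive weight $a\in C^\infty(\overline\Omega)$ such that every minimizer of $\int_\Omega a\abs{\nabla u}^p$ with trace $g$ has at least $N$ singular points.
\end{enumerate}
\end{thm}

For each $g$, the supremum over all media of the number of singularities is therefore $0$, $1$ or $\infty$, and the three cases are completely characterized. Part (i) is a version of the familiar hemisphere condition. Part (ii) applies to $e^{2i\theta}$ on the unit circle, and to any map of degree one which turns back on some arc, however short. Its proof uses the freedom to choose the weight, so it does not determine the count for $a\equiv1$ and these data.

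\paragraph*{Three dimensions.}
The boundary maps in the examples of \cite{hl86,al88,ms17} recalled above have degree zero. In view of Theorem~\ref{thm:one} and of the axially symmetric results, one may hope that a boundary diffeomorphism forces a single defect in space as well. In Section~\ref{sec:three} we show that it does not, even for the Dirichlet energy in the unit ball $B\subset\R^3$:

\begin{thm}\label{thm:three}
For every $N$ there is a smooth diffeomorphism $g\colon\partial B\to\Sp^2$ such that every minimizer of $\int_B\abs{\nabla u}^2$, among maps $u\in H^1(B;\Sp^2)$ with trace $g$, has at least $N$ singular points of degree $+1$ and at least $N$ of degree $-1$.
\end{thm}

The contrast between Theorems~\ref{thm:one} and~\ref{thm:three} parallels the failure of the Rad\'o--Kneser--Choquet theorem in space \cite{laugesen96}. As in \cite{al88}, our singularities are produced by a part of the boundary which is mapped onto, or close to, a curve. The new point is that this can be done by a limit of injective maps. We change only the \emph{parametrization} of a fixed Jordan curve, and this decides which of its two sides the minimizer covers.

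Section~\ref{sec:basic} contains the existence and partial regularity of planar minimizers. Sections~\ref{sec:one} and~\ref{sec:many} deal with monotone and with general data. Section~\ref{sec:three}, on the three-dimensional example, can be read independently.

\paragraph{Notations:} We identify $\R^2$ with $\mathbb C$, write $D$ for the unit disc and $D_r(x)$ for other discs, and denote by $\mathcal H^s$ the Hausdorff measure. The indicator function of a set $G$ is $1_G$. Boundaries of convex planar sets are oriented counterclockwise, and homology has integer coefficients.

\section{Existence and partial regularity of minimizers}\label{sec:basic}

A Riemann map $f\colon\overline D\to\overline\Omega$ is a smooth diffeomorphism. It preserves the class of energies \eqref{E}, and turns a weight $a$ into $(a\circ f)\abs{f'}^{2-p}$. So in Sections~\ref{sec:basic}--\ref{sec:many} \textbf{we take $\Omega=D$}. We extend each map with trace $g$ to the plane by
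\begin{equation}\label{ext}
u(x)=g(x/\abs x)\qquad\text{for }\abs x\geq1 .
\end{equation}
The extension belongs to $W^{1,p}_{loc}(\R^2;\Sp^1)$ and has the same singular set.

Let $A=\nabla_\xi F$. By convexity and \eqref{F},
\begin{equation*}
A(x,-\xi)=-A(x,\xi),\qquad A(x,\xi)\cdot\xi\geq\Lambda^{-1}\abs\xi^p,\qquad\abs{A(x,\xi)}\leq2^p\Lambda\abs\xi^{p-1}.
\end{equation*}
Since $j(ue^{it\eta})=ju+t\nabla\eta$ for $\eta\in C_c^\infty(D)$, every minimizer solves
\begin{equation}\label{EL}
\dv A(x,ju)=0\qquad\text{in }\mathcal D'(D).
\end{equation}
We use two classical facts about a bounded weak solution $\varphi\in W^{1,p}(U)$ of the scalar equation $\dv A(x,\nabla\varphi)=0$ in a convex open set $U\subset D$.
\begin{enumerate}
\item[(R1)] If the trace of $\varphi$ is H\"older continuous, then $\varphi$ is continuous in $\overline U$ \cite[Chapter~4, \S1]{lu68}.
\item[(R2)] If $\varphi\geq0$ is continuous and vanishes at a point of $U$, then $\varphi\equiv0$. This follows from Harnack's inequality \cite{serrin64}.
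\end{enumerate}

\begin{prop}\label{prop:basic}
The energy \eqref{E} has a minimizer. For every minimizer $u$, the compact set $S=\sing u$ has the following properties.
\begin{enumerate}
\item[(a)] If $u$ takes values in a closed half-circle a.e.\ near $x_0\in\R^2$, then $x_0\notin S$.
\item[(b)] $\mathcal H^{2-p}(S)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $g(x/\abs x)$ has finite energy because $p<2$. A minimizing sequence $(u_k)$ subconverges to some $u$, weakly in $W^{1,p}$ and almost everywhere. Then $ju_k\rightharpoonup ju$ in $L^p$, and $u$ is a minimizer by convexity.

In (a) we may assume $x_0\in\overline D$. Near $x_0$ we write $u=e^{i\varphi}$, where $\varphi$ is bounded, of class $W^{1,p}$, and Lipschitz outside $D$. For almost every small $\rho$ the trace of $\varphi$ on $\partial D_\rho(x_0)$ is of class $W^{1,p}$, hence H\"older continuous, and it agrees with the Lipschitz values of $\varphi$ outside $D$. So the trace on the boundary of $U=D\cap D_\rho(x_0)$ is H\"older continuous. By \eqref{EL} and (R1), $u$ is continuous in $D_\rho(x_0)$.

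For (b), recall \cite[\S2.4.3]{eg92} that
\begin{equation*}
\lim_{r\to0}r^{p-2}\int_{D_r(x_0)}\abs{\nabla u}^p=0
\end{equation*}
for $\mathcal H^{2-p}$-almost every $x_0$. At such a point $r^{-1}\int_{D_r(x_0)}\abs{\nabla u}\to0$ by H\"older's inequality. Hence on some circle $\partial D_\rho(x_0)$ the trace of $u$ is an absolutely continuous loop of length less than $1$. By Lemma~\ref{lem:max} below, $u$ takes values in a half-circle a.e.\ in $D_\rho(x_0)$, and (a) applies.
\end{proof}

It remains to prove the maximum principle that we just invoked.

\begin{lem}\label{lem:max}
Let $u$ be a minimizer, $G\subset\R^2$ a bounded Lipschitz domain, and $J\subset\Sp^1$ a closed arc of length $\abs J<\pi$. If the trace of $u$ on $\partial G$ takes values in $J$, then $u\in J$ a.e.\ in $G$.
\end{lem}

\begin{proof}
If $x\in G\setminus\overline D$, the ray $\{tx\colon t>1\}$ meets $\partial G$ at a point near which $u$ is continuous. By \eqref{ext} this gives $u(x)\in J$. Up to a null set, $Z=\{x\in G\colon u(x)\notin J\}$ is thus contained in $D$.

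Let $T\colon\Sp^1\to J$ be the retraction which maps the complementary arc onto $J$ at the constant speed $k=\abs J/(2\pi-\abs J)<1$. The map $v$ equal to $T(u)$ in $G$ and to $u$ elsewhere is a competitor. Almost everywhere we have $jv=-k\,ju$ in $Z$ and $jv=ju$ outside $Z$. Since $F(x,-k\xi)\leq kF(x,\xi)$, minimality forces $\nabla u=0$ a.e.\ in $Z$. The function $\dist(u,J)\in W^{1,p}_0(G)$ then has zero gradient, so it vanishes.
\end{proof}

\begin{rem}\label{rem:S}
By (b), $\mathcal H^1(S)=0$. Hence $S$ is totally disconnected, and almost every line in a given direction misses $S$. So does almost every ray issued from a given point outside $S$. Any two points of $D\setminus S$ can therefore be joined by two segments in $D\setminus S$, and this set is connected. From now on $u$ denotes the representative which is continuous in $\R^2\setminus S$.
\end{rem}

\section{Monotone data: the single vortex}\label{sec:one}

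Theorem~\ref{thm:one} rests on a variational statement (Proposition~\ref{prop:flip}) and a topological one (Theorem~\ref{thm:top}). We prove them in turn and then combine them. For $e\in\Sp^1$ we set
\begin{equation*}
X_e=\{x\in\R^2\setminus S\colon u(x)\cdot e>0\}.
\end{equation*}

\begin{prop}\label{prop:flip}
Let $u$ be a minimizer, with arbitrary Lipschitz boundary values. If $G$ is a bounded component of $X_e$, then $G=D\setminus S$.
\end{prop}

\begin{proof}
After a rotation of the target, $e=i$. If $x\in X_e$ and $\abs x\geq1$, the whole ray $\{tx\colon t\geq1\}$ lies in $X_e$. Hence $G\subset D\setminus S$.

We have $u_2=0$ on $\partial G\setminus S$, so $u_21_G$ is continuous in $\R^2\setminus S$. Approximating it by $(u_2-\varepsilon)_+1_G$, we see that it belongs to $W^{1,p}(\R^2\setminus S)$, with gradient $1_G\nabla u_2$. Almost every line parallel to an axis misses $S$, so in fact $u_21_G\in W^{1,p}(\R^2)$. Therefore
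\begin{equation*}
v=u-2i\,u_21_G=\begin{cases}\bar u&\text{in }G,\\ u&\text{elsewhere},\end{cases}
\end{equation*}
is a competitor, with $jv=-ju$ in $G$ and $jv=ju$ a.e.\ elsewhere. As $F$ is even, $v$ is a minimizer. We subtract the equations \eqref{EL} for $u$ and $v$, and use that $A$ is odd:
\begin{equation}\label{sub}
\dv\big(1_G\,A(x,ju)\big)=0\qquad\text{in }\mathcal D'(D).
\end{equation}

Suppose that $\partial G$ contains a point $x_0\in D\setminus S$. Then $u(x_0)=\sigma\in\{\pm1\}$, and $\sigma u_1>1/2$ in a disc $U\subset D\setminus S$ centred at $x_0$. In $U$ we have $ju=\nabla u_2/u_1$. Thus
\begin{equation*}
w=\arcsin(u_21_G)\qquad\text{satisfies}\qquad\nabla w=\sigma1_G\,ju,
\end{equation*}
and \eqref{sub} reads $\dv A(x,\nabla w)=0$ in $U$. The function $w$ is continuous, nonnegative, and zero at $x_0$. By (R2) it vanishes in $U$, which is absurd because $U$ meets $G$. So $G$ is open and closed in the connected set $D\setminus S$.
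\end{proof}

The next result involves no energy. It is a circle-valued relative of the theorem of Petrunin and Stadler \cite{ps19} on the monotonicity of saddle maps. Here the topology of the domain is the unknown.

\begin{thm}\label{thm:top}
Let $S\subset\R^2$ be compact, and let $u\colon\R^2\setminus S\to\Sp^1$ be continuous and onto. If every $X_e$ is connected and simply connected, then $S$ is nonempty and connected.
\end{thm}

\begin{proof}
For $0<t-s\leq\pi$, let $X(s,t)$ be the preimage of the arc $\{e^{i\theta}\colon s<\theta<t\}$. These sets are open and nonempty, and those with $t-s=\pi$ are the sets $X_e$.

\medskip
\noindent\textbf{Step 1.} Every $X(s,t)$ is connected.

Fix $x,y\in X(s,t)$, and let
\begin{equation*}
I=\{\tau\in[t,s+\pi]\colon x\text{ and }y\text{ are joined by a path in }X(s,\tau)\}.
\end{equation*}
This is an interval containing $s+\pi$. We claim that it contains $\tau_0=\inf I$, and for this we may assume $\tau_0<s+\pi$. The points $x,y$ are joined by a path in $X(\tau_0-\pi,\tau_0)$, and the image of this path is compact. So for some $\varepsilon\in(0,s+\pi-\tau_0)$ they are joined in each of the sets
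\begin{equation*}
U=X(\tau_0+\varepsilon-\pi,\tau_0),\qquad V=X(s,\tau_0+\varepsilon).
\end{equation*}
Now $U\cap V=X(s,\tau_0)$, while $U\cup V=X(\tau_0+\varepsilon-\pi,\tau_0+\varepsilon)$ is simply connected. In the Mayer--Vietoris sequence
\begin{equation*}
0=H_1(U\cup V)\longrightarrow H_0(U\cap V)\longrightarrow H_0(U)\oplus H_0(V),
\end{equation*}
the class $[x]-[y]\in H_0(U\cap V)$ is sent to zero. It therefore vanishes, which means that $\tau_0\in I$.

If $\tau_0>t$, a path in $X(s,\tau_0)$ would by compactness lie in $X(s,\tau)$ for some $\tau\in[t,\tau_0)$, contrary to the definition of $\tau_0$. Hence $t=\tau_0\in I$.

\medskip
\noindent\textbf{Step 2.} $H_1(\R^2\setminus S)\simeq\mathbb Z$.

Let $Y_1,Y_2,Y_3$ be the sets $X_e$ associated with the three cube roots of unity. They cover $\R^2\setminus S$ and have no common point. By Step~1 their pairwise intersections are nonempty and connected. The Mayer--Vietoris sequence first shows that the connected set $Y=Y_1\cup Y_2$ has $H_1(Y)=0$. Since $Y\cap Y_3$ has exactly two components, it then gives
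\begin{equation*}
H_1(\R^2\setminus S)\simeq\widetilde H_0(Y\cap Y_3)\simeq\mathbb Z.
\end{equation*}
By Alexander duality, $H_1(\R^2\setminus S)$ is isomorphic to the group of continuous functions $S\to\mathbb Z$. This group is $\mathbb Z$ only when $S$ is nonempty and connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $u$ be a minimizer and $e\in\Sp^1$. Since $g$ is monotone of degree $\pm1$, the set $\{g\cdot e>0\}$ is a single open arc. By \eqref{ext}, $X_e\setminus\overline D$ is connected, so $X_e$ has exactly one unbounded component. A bounded component would equal $D\setminus S$ by Proposition~\ref{prop:flip}. This would give $g\cdot e\geq0$ on $\partial D$, whereas $g$ is onto. Hence $X_e$ is connected.

Let $G$ be the inside of a simple closed polygon in $X_e$. The compact set $u(\partial G)$ lies in a closed arc $J\subset\{z\in\Sp^1\colon z\cdot e>0\}$. By Lemma~\ref{lem:max}, $u\in J$ a.e.\ in $G$. By Proposition~\ref{prop:basic}(a), $G$ contains no singular point, and so $G\subset X_e$. Hence $X_e$ is simply connected.

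Theorem~\ref{thm:top} now shows that $S$ is nonempty and connected. It is totally disconnected by Remark~\ref{rem:S}, so it is a single point.
\end{proof}

\begin{rem}
The class of energies \eqref{E} is invariant under bi-Lipschitz changes of variables. Theorem~\ref{thm:one} therefore holds in every bi-Lipschitz image of the disc, for example in every simple polygon.
\end{rem}

\section{Other data: the vortex ladder}\label{sec:many}

To prove Theorem~\ref{thm:many} we concentrate the weight near finitely many segments, which reduces the problem to a one-dimensional one. A \emph{network} $\Gamma$ is a union of segments $\Gamma_k$ obtained by cutting $\overline D$ repeatedly, each segment being a chord of one of the convex pieces left by the previous ones. The endpoints of the segments are the \emph{vertices}, and the final closed pieces are the \emph{faces}. Given conductances $c_k>0$, we minimize
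\begin{equation*}
\mathcal E_\Gamma(v)=\sum_kc_k\int_{\Gamma_k}\abs{v'}^p\,d\mathcal H^1
\end{equation*}
among continuous maps $v\colon\Gamma\cup\partial D\to\Sp^1$ which equal $g$ on $\partial D$ and are of class $W^{1,p}$ on each segment. Minimizers exist because $p>1$. Between consecutive vertices they are shortest paths of constant speed. We call a face $C$ \emph{charged} if $v$ has nonzero degree on $\partial C$.

\begin{prop}\label{prop:network}
Suppose that every minimizer of $\mathcal E_\Gamma$ has at least $N$ charged faces. Then there is a positive $a\in C^\infty(\overline D)$ such that every minimizer of $\int_Da\abs{\nabla u}^p$ with trace $g$ has at least $N$ singular points.
\end{prop}

\begin{proof}
Let $\varrho_\delta$ be a smooth probability density supported in $D_\delta(0)$. For $\abs h<\delta$ put $L_h(y)=(1+2\delta)y+h$, and define
\begin{equation*}
a_\delta(x)=\delta+\sum_kc_k\int_{\Gamma_k}\varrho_\delta\big(x-(1+2\delta)y\big)\,d\mathcal H^1(y).
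\end{equation*}
By Fubini's theorem,
\begin{equation}\label{fubini}
\begin{gathered}
\int_Da_\delta\abs{\nabla u}^p=\delta\int_D\abs{\nabla u}^p+\int\varrho_\delta(h)\,\mathcal I(u,h)\,dh,\\
\text{where}\quad\mathcal I(u,h)=\sum_kc_k\int_{\Gamma_k}\big(1_D\abs{\nabla u}^p\big)\circ L_h\,d\mathcal H^1 .
\end{gathered}
\end{equation}
Let $m=\min\mathcal E_\Gamma$. We show that $a=a_\delta$ works for small $\delta$.

\medskip
\noindent\textbf{Step 1.} The minimum of \eqref{fubini} is at most $m+O(\delta)$.

Take a minimizer $v$ of $\mathcal E_\Gamma$. Extend it to each face as a constant along the rays issued from an interior point. Since $p<2$, this gives $w\in W^{1,p}(D;\Sp^1)$ with trace $g$, Lipschitz near $\Gamma$.

Let $\Gamma^\delta$ be the set of points of $\Gamma$ at distance at least $K\delta$ from all vertices. Fix $K$ large, depending on $\Gamma$. Then for small $\delta$ the $6\delta$-neighbourhood of $\Gamma^\delta$ lies in $D$, and in it the nearest point projection $\Pi$ onto $\Gamma$ is locally the orthogonal projection onto one segment. Choose a smooth cut-off $0\leq\zeta\leq1$ with $\abs{\nabla\zeta}\leq2/\delta$, equal to $1$ within distance $4\delta$ of $\Gamma^\delta$ and to $0$ beyond distance $5\delta$. Set
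\begin{equation*}
w_\delta(x)=w\big(x+\zeta(x)(\Pi(x)-x)\big).
\end{equation*}
These maps have trace $g$, equal $w$ outside the $5\delta$-neighbourhood of $\Gamma$, and are Lipschitz near $\Gamma$ uniformly in $\delta$. For $y\in\Gamma^\delta$ we have $\abs{L_h(y)-y}\leq3\delta$. As $\abs{v'}$ is constant between vertices, this gives $\abs{\nabla w_\delta(L_h(y))}=\abs{v'(y)}$. The rest of $\Gamma$ has length $O(\delta)$. So $\mathcal I(w_\delta,h)\leq m+O(\delta)$ uniformly in $h$, and the claim follows from \eqref{fubini}.

\medskip
\noindent\textbf{Step 2.} Charged faces contain singularities.

Suppose that along a sequence $\delta\to0$ there are minimizers $u_\delta$ of \eqref{fubini} with fewer than $N$ singular points. For almost every $h$, the set $L_h(\Gamma)$ misses these points, and $u_\delta\circ L_h$ is absolutely continuous on each segment, with derivative at most $(1+2\delta)\abs{\nabla u_\delta}\circ L_h$. By Step~1 we can choose such an $h=h_\delta$ with $\mathcal I(u_\delta,h)\leq m+O(\delta)$.

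The circle $L_h(\partial D)$ lies outside $\overline D$. Hence $v_\delta=u_\delta\circ L_h$ is continuous on $\Gamma\cup\partial D$, and tends to $g$ uniformly on $\partial D$ by \eqref{ext}. The part of $\Gamma$ which $L_h$ sends outside $D$ has length $O(\delta)$, and $v_\delta'$ is uniformly bounded there. Therefore $\mathcal E_\Gamma(v_\delta)\leq m+O(\delta)$, and a subsequence converges uniformly to a minimizer $v$ of $\mathcal E_\Gamma$.

If $C$ is a charged face of $v$, then $v_\delta$ has nonzero degree on $\partial C$ for small $\delta$. So $u_\delta$ has a singular point in the interior of $L_h(C)$. These interiors are disjoint and there are at least $N$ of them, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
For (i), assume that $g\cdot e\leq0$. Then $X_e\subset D$, so by Proposition~\ref{prop:flip} either $X_e=\emptyset$ or $X_e=D\setminus S$. In the first case $u\cdot e\leq0$ a.e.\ in $\R^2$. In the second case $u\cdot e\geq0$ a.e.\ in $D$, hence also on $\partial D$ and a.e.\ in $\R^2$. In both cases Proposition~\ref{prop:basic}(a) gives $S=\emptyset$.

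For (ii) we construct a network to which Proposition~\ref{prop:network} applies. After a complex conjugation, $d=\deg g\geq0$. We say that a circle-valued map \emph{rises} through $e^{i\alpha}$ along an oriented arc if some continuous phase starts below $\alpha$ and ends above $\alpha$. We say that it \emph{falls} through $e^{i\alpha}$ if some continuous phase starts above $\alpha$ and ends below $\alpha$.

\medskip
\noindent\textbf{Step 1.} We choose a convex set $C\subset\overline D$ and a map $b\colon\partial C\to\Sp^1$ which rises through some point $e^{i\alpha}$ and falls through $-e^{i\alpha}$.

If $d=0$, the phase of $g$ has oscillation greater than $\pi$. It rises and falls through every value strictly between its extrema. If $d\geq1$ and $g$ is not monotone, then $g$ rises through every point and falls through at least one. In these two cases we take $C=\overline D$ and $b=g$.

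There remains the case of a monotone map with $d\geq2$. Choose an arc of $\partial D$ along which the phase increases by $3\pi/2$. Cut it off by its chord $\Gamma_0$, and let $C$ be the other piece. Let $b$ equal $g$ on $\partial C\cap\partial D$, and on $\Gamma_0$ let it be the shortest path of constant speed. Along $\partial C$ the phase of $b$ decreases by $\pi/2$ on $\Gamma_0$, and increases by $2\pi d-3\pi/2>2\pi$ on the circular part. So $b$ falls through some point on $\Gamma_0$, and rises through its antipode on the circular part.

\medskip
\noindent\textbf{Step 2.} The ladder.

Passing to subarcs, we find $\beta\in(0,\pi/2)$ and arcs $I,I'\subset\partial C$ with the following properties. Along $I$ a phase of $b$ goes from $\alpha-\beta$ to $\alpha+\beta$. Along $I'$ a phase goes from $\alpha+\pi+\beta$ to $\alpha+\pi-\beta$. Each phase stays between its end values, so the arcs are disjoint. For $1\leq k\leq N+1$ set
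\begin{equation*}
s_k=3k\varepsilon,\qquad t_k=s_k+(-1)^k\varepsilon,\qquad\text{where }0<(3N+4)\varepsilon<\beta .
\end{equation*}
Let $P_k$ be the first point of $I$ with phase $\alpha+s_k$, and $Q_k$ the first point of $I'$ with phase $\alpha+\pi+t_k$. Both sequences $(s_k)$ and $(t_k)$ increase, so the points $P_1,\dots,P_{N+1},Q_{N+1},\dots,Q_1$ are in cyclic order. The rungs $\Gamma_k=[P_k,Q_k]$ are thus disjoint chords of $C$.

Extend $b$ to each rung by the shortest path of constant speed, and call the result $v$. Its phase increment from $P_k$ to $Q_k$ is $\pi-\varepsilon$ for odd $k$ and $-\pi+\varepsilon$ for even $k$, that is,
\begin{equation*}
\Delta_k=t_k-s_k-(-1)^k\pi .
\end{equation*}
The total increment around the face between $\Gamma_k$ and $\Gamma_{k+1}$ is
\begin{equation*}
(s_{k+1}-s_k)+\Delta_{k+1}-(t_{k+1}-t_k)-\Delta_k=2\pi(-1)^k .
\end{equation*}
So these $N$ faces are charged.

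\medskip
\noindent\textbf{Step 3.} The conductances.

If $C=\overline D$, take the network formed by the rungs, with all $c_k=1$. Its only minimizer is $v$.

Otherwise, take the network formed by $\Gamma_0$ and the rungs, with $c_0=1$ and $c_k=\eta$ for $k\geq1$. Comparison with $v$ shows that any minimizer $v_\eta$ satisfies
\begin{equation*}
\int_{\Gamma_0}|v_\eta'|^p\leq\int_{\Gamma_0}\abs{b'}^p+O(\eta).
\end{equation*}
On $\Gamma_0$ the path $b$ is the unique minimizer with its end values, so $v_\eta\to b$ uniformly there as $\eta\to0$. On each rung $v_\eta$ is a shortest path of constant speed, and its end values converge to those of $v$, which are not antipodal. Hence $v_\eta\to v$ uniformly. For small $\eta$ every minimizer has at least $N$ charged faces.
\end{proof}

\section{Three dimensions: a row of hedgehogs}\label{sec:three}

We prove Theorem~\ref{thm:three} by slicing the ball into parallel discs. For a map $v\in H^1(D;\Sp^2)$, the energy and the signed area
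\begin{equation*}
\mathcal D(v)=\int_D\abs{\nabla v}^2,\qquad\mathcal A(v)=\int_Dv\cdot(\partial_1v\times\partial_2v)
\end{equation*}
are invariant under holomorphic changes of variable, and $\mathcal D\geq2\abs{\mathcal A}$. We recall that a map in $H^1(\Sp^2;\Sp^2)$ has an integer degree $d$ and energy at least $8\pi\abs d$. If $\abs d=1$, equality holds only for M\"obius transformations, of either orientation (see \cite{bc83,bcl86}). Two maps $v,\tilde v$ with the same trace glue to a map of the sphere of degree $(\mathcal A(v)-\mathcal A(\tilde v))/4\pi$. We identify $D$ with the upper half-plane $\mathbb H$, and $\partial D$ with $\R\cup\{\infty\}$, through
\begin{equation}\label{cayley}
\zeta(\omega)=\frac{2+i\omega}{2-i\omega},\qquad\omega\in\mathbb H .
\end{equation}

Fix a smooth Jordan curve $\gamma\subset\Sp^2$ which is \textbf{not a circle} and bounds two regions of area $2\pi$, and fix $q\in\gamma$. Let $\Phi_+$ be an orientation-preserving conformal map of $D$ onto one region, and $\Phi_-$ an orientation-reversing conformal map onto the other. Both extend to smooth diffeomorphisms of the closures, and we normalize them by $\Phi_\pm(\infty)=q$. They traverse $\gamma$ in the same direction, and
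\begin{equation*}
\mathcal D(\Phi_\pm)=4\pi,\qquad\mathcal A(\Phi_\pm)=\pm2\pi .
\end{equation*}
Each of these two parametrizations of $\gamma$ strictly prefers its own side.

\begin{lem}\label{lem:slice}
There is $\kappa>0$ with the following property, for either choice of sign. Let $\lambda\colon\partial D\to\gamma$ be smooth with $\|\lambda-\Phi_\pm\|_{H^1(\partial D)}<\kappa$, and let $v\in H^1(D;\Sp^2)$ have trace $\lambda$. Then $\mathcal D(v)\geq4\pi$, and
\begin{equation*}
\mathcal D(v)<4\pi+\kappa\quad\Longrightarrow\quad\mathcal A(v)=\pm2\pi .
\end{equation*}
\end{lem}

\begin{proof}
For small $\kappa$, the loop $\lambda$ is smoothly homotopic to $\Phi_\pm|_{\partial D}$ within $\gamma$. Such a homotopy sweeps no area. Hence $\mathcal A(v)\in2\pi+4\pi\mathbb Z$ and $\mathcal D(v)\geq4\pi$. Moreover $\abs{\mathcal A(v)}=2\pi$ if $\mathcal D(v)<12\pi$.

If the implication fails for every $\kappa$, there are maps $v_k$ whose traces converge to that of $\Phi_\pm$, with $\mathcal D(v_k)\to4\pi$ and $\mathcal A(v_k)=\mp2\pi$. A weak limit $v$ has the same trace as $\Phi_\pm$, so $\mathcal D(v)\geq4\pi$. The convergence is thus strong, $\mathcal D(v)=4\pi$ and $\mathcal A(v)=\mp2\pi$. Gluing $v$ to $\Phi_\pm$ gives a map of degree $\pm1$ and energy $8\pi$. It is a M\"obius transformation and maps a circle onto $\gamma$, contrary to the choice of $\gamma$.
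\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]

\textbf{Preliminaries.}
Let $K=2N+1$, and let $\widehat\R^2$ be the sphere $\R^2\cup\{\infty\}$. We call a smooth map between two-spheres a \emph{near-diffeomorphism} if it is a $C^1$ limit of smooth diffeomorphisms. This class is stable under composition. We fix a smooth nondecreasing function $\chi$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

\medskip
\noindent\textbf{Step 1.} Two loops which are constant near infinity.

By the smooth Schoenflies theorem there is a diffeomorphism $\Psi\colon\widehat\R^2\to\Sp^2$ with $\Psi(0,\tau)=\Phi_+(\tau)$ for $\tau\in\R$. In the chart $\xi=x/\abs x^2$ at infinity, let $\Theta(\xi)=\chi(\abs\xi/\varepsilon)\,\xi$. Replacing $\chi$ by $\eta+(1-\eta)\chi$ and letting $\eta\downarrow0$ shows that $\Theta$ is a near-diffeomorphism of $\widehat\R^2$. So $f=\Psi\circ\Theta$ is a near-diffeomorphism. It equals $q$ near infinity and maps the line $\{0\}\times\R$ into $\gamma$.

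The map $\Phi_+^{-1}\circ\Phi_-$ is an orientation-preserving diffeomorphism of $\partial D$ which fixes $\infty$. We modify it on an arc of length $\varepsilon$ around $\infty$, so as to obtain a diffeomorphism $h$ which is the identity near $\infty$ and whose derivative on $\partial D$ is bounded independently of $\varepsilon$. Set
\begin{equation*}
\lambda_+(\tau)=f(0,\tau),\qquad\lambda_-(\tau)=f(0,h(\tau)).
\end{equation*}
These loops in $\gamma$ are uniformly Lipschitz on $\partial D$, and equal $\Phi_\pm$ outside an arc of length $O(\varepsilon)$. Hence $\lambda_\pm\to\Phi_\pm$ in $H^1(\partial D)$ as $\varepsilon\to0$.

The harmonic extension of $\lambda_\pm-\Phi_\pm$ tends to zero uniformly and in $H^1(D)$. Adding it to $\Phi_\pm$ and projecting onto $\Sp^2$, we get smooth extensions of $\lambda_\pm$ whose energies tend to $4\pi$. Since $\lambda_\pm=q$ near $\infty$, a cut-off at a small scale $r$ makes these extensions equal to $q$ near that point of $\overline D$. This keeps their traces and changes their energies by $O(r^2)$. We can therefore fix $\varepsilon$ so that Lemma~\ref{lem:slice} applies to $\lambda_\pm$, and so that there are smooth extensions $v_\pm$, equal to $q$ near $\infty$, with
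\begin{equation}\label{vpm}
\mathcal D(v_\pm)<4\pi+\frac{\kappa}{2K}.
\end{equation}
Fix also $M\geq2$ such that $f=q$ outside $(-M,M)^2$, $h(\tau)=\tau$ for $\abs\tau\geq M$, and $v_\pm=q$ outside the rectangle $R=[-M,M]\times[0,M]\subset\overline{\mathbb H}$.

\medskip
\noindent\textbf{Step 2.} A model in the half-space $\R\times\mathbb H$.

Given $\ell>0$, divide $[0,L]$, where $L=K\ell+K-1$, into consecutive intervals $I_1,\dots,I_K$ of length $\ell$ separated by gaps of length $1$. Let $\mu\colon\R\to[0,1]$ be smooth, equal to $1$ on the even intervals, and equal to $0$ on the odd intervals and outside $[0,L]$. We take its profiles in the gaps independent of $\ell$. Let $\nu\colon\R\to\R$ be smooth and nondecreasing, with $\nu(s)=s$ for large $\abs s$ and
\begin{equation*}
\nu=0\ \text{ on }[0,L],\qquad\nu(L+s)=-\nu(-s)=s\chi(s)\ \text{ for }0\leq s\leq M .
\end{equation*}
Define
\begin{equation*}
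b(s,\tau)=f\big(\nu(s),\,(1-\mu(s))\tau+\mu(s)h(\tau)\big).
\end{equation*}
Then $b=q$ outside $[-M,L+M]\times[-M,M]$. For $s\in I_k$ the loop $b(s,\cdot)$ is $\lambda_+$ if $k$ is odd and $\lambda_-$ if $k$ is even. Moreover
\begin{equation}\label{ingamma}
b(s,\tau)\in\gamma\qquad\text{for all }s\in[0,L],\ \tau\in\R .
\end{equation}

The map $b$ is a near-diffeomorphism. Indeed $b=f\circ P_0\circ Q$, where
\begin{align*}
Q(s,\tau)&=\big(s,\,(1-\mu(s))\tau+\mu(s)h(\tau)\big),\\
P_\eta(s,\tau)&=\big(s+(1-\eta)\big(1-\chi(\abs\tau/M)\big)(\nu(s)-s),\,\tau\big).
\end{align*}
The maps $Q$ and $P_\eta$, for $0<\eta<1$, are diffeomorphisms of the plane equal to the identity outside a fixed compact set, and $P_\eta\to P_0$ smoothly.

We now extend $b$ to a map $W\colon\R\times\mathbb H\to\Sp^2$. For $s\in I_k$, let $W(s,\cdot)$ be $v_+$ if $k$ is odd and $v_-$ if $k$ is even. Outside $[-M,L+M]\times R$, let $W=q$. This leaves $K+1$ boxes, one over each gap and one at each end. On their boundaries $W$ is already defined and Lipschitz, and up to translation neither the boxes nor these boundary values depend on $\ell$. In each box we extend $W$ as a constant along the rays issued from the centre, which costs finite energy. By \eqref{vpm},
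\begin{equation*}
\int_{\R\times\mathbb H}\abs{\nabla W}^2\leq\Big(4\pi K+\frac\kappa2\Big)\ell+C_0,
\end{equation*}
with $C_0$ independent of $\ell$. We fix $\ell>2C_0/\kappa$.

\medskip
\noindent\textbf{Step 3.} Transfer to the ball.

With $\zeta$ as in \eqref{cayley}, the map
\begin{equation*}
Y(y,\omega)=\big(y,\sqrt{1-y^2}\,\zeta(\omega)\big)\in\R\times\mathbb C
\end{equation*}
is a diffeomorphism from $(-1,1)\times\overline{\mathbb H}$ onto $\overline B$ minus a closed half-meridian. It maps each $\{y\}\times\mathbb H$ conformally onto a flat slice of $B$, and its differential at the origin is an isometry. For small $\delta>0$ define $w\in H^1(B;\Sp^2)$ by
\begin{equation*}
w\big(Y(\delta s,\delta\omega)\big)=W(s,\omega).
\end{equation*}
It equals $q$ outside a neighbourhood of $Y(0)$ of size $O(\delta)$, and $\delta^{-1}\int_B\abs{\nabla w}^2$ tends to $\int\abs{\nabla W}^2$ as $\delta\to0$.

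The restriction of $Y$ to a small closed disc around the origin of the boundary plane extends to a diffeomorphism $\widetilde Y\colon\widehat\R^2\to\partial B$. For small $\delta$ the trace of $w$ is $g_0=b\circ(\delta^{-1}\widetilde Y^{-1})$, a near-diffeomorphism. We fix such a $\delta$, small enough that
\begin{equation}\label{upper}
\int_B\abs{\nabla w}^2<(4\pi K+\kappa)\,\delta\ell .
\end{equation}

\medskip
\noindent\textbf{Step 4.} Counting the singularities.

Let $g$ be a diffeomorphism which is $C^1$-close to $g_0$, and let $H\colon\overline B\to\R^3$ be a smooth, $C^1$-small extension of $g-g_0$. Let $u$ be any minimizer with trace $g$. It is smooth in $\overline B$ except at finitely many interior points \cite{su82,su83}, each of degree $\pm1$ \cite{bcl86}. Its energy is at most that of the competitor $(w+H)/\abs{w+H}$. The map
\begin{equation*}
\tilde u=\frac{u-H}{\abs{u-H}}
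\end{equation*}
has trace $g_0$, is smooth wherever $u$ is, and has the same local degrees. Its energy is at most $\int_B\abs{\nabla w}^2+o(1)$ as $\|H\|_{C^1}\to0$, uniformly in the choice of $u$. We fix $g$ so close to $g_0$ that $\tilde u$ also satisfies the bound \eqref{upper}.

Consider the slices $\tilde u^s(\omega)=\tilde u(Y(\delta s,\delta\omega))$, whose traces are $b(s,\cdot)$. By conformal invariance,
\begin{equation*}
\sum_{k=1}^K\int_{I_k}\mathcal D(\tilde u^s)\,ds\leq\frac1\delta\int_B\abs{\nabla\tilde u}^2<(4\pi K+\kappa)\,\ell .
\end{equation*}
By Lemma~\ref{lem:slice} the integrand is at least $4\pi$. So each $I_k$ contains a point $s_k$ whose slice meets no singularity and satisfies $\mathcal D(\tilde u^{s_k})<4\pi+\kappa$. The same lemma gives
\begin{equation*}
\mathcal A(\tilde u^{s_k})=(-1)^{k+1}\,2\pi .
\end{equation*}

The boundary of the part of $B$ between the slices $s_k$ and $s_{k+1}$ consists of these two discs and a zone of $\partial B$. By \eqref{ingamma} the zone is mapped into $\gamma$ and contributes no area. The sum of the degrees of the singular points between the two slices is therefore
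\begin{equation*}
\frac{\mathcal A(\tilde u^{s_{k+1}})-\mathcal A(\tilde u^{s_k})}{4\pi}=(-1)^k,\qquad k=1,\dots,2N .
\end{equation*}
Hence $u$ has at least $N$ singular points of degree $+1$ and at least $N$ of degree $-1$.
\end{proof}

\end{document}
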